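\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fac}{Fact}
\newcommand{\PoA}{\mathrm{PoA}}

\begin{document}

\title{Sharp bounds on the price of anarchy of network creation\\ at and near integer edge prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the network creation game, each of $n$ vertices buys edges at price $\alpha$ and also pays the sum of its distances to the others. Graham, Hamilton, Levavi and Loh (TALG, 2016) showed that the price of anarchy tends to $1$ for every fixed non-integer $\alpha>2$, and asked for a rate of convergence that is uniform in $\alpha$. For integers $\alpha\geq2$, it was known to lie between $\frac32-\frac3{4\alpha}-o(1)$ and $4$. We show that it tends to $\frac32-\frac3{4\alpha}$, and find its exact value for $n\geq C\alpha^6$. We also show that the convergence is uniform on the interval $(2,3)$, and on no later interval between consecutive integers.
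\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\geq2$ vertices and let $\alpha>0$. In the \emph{network creation game}, every $u\in V$ chooses a \emph{strategy} $S_u\subseteq V\setminus\{u\}$ and \emph{buys} the edges from $u$ to $S_u$. The edges bought form an undirected graph $G$, with $e(G)$ edges and distance function $d$. The \emph{cost} of $u$ is $\alpha|S_u|+\sum_w d(u,w)$, and the \emph{social cost} is the sum of the costs of all vertices. We call $G$, together with the buyers of its edges, an \emph{equilibrium} if no vertex can strictly lower its cost by changing its own strategy. The \emph{price of anarchy} $\PoA(n,\alpha)$ is the largest social cost of an equilibrium divided by the smallest possible social cost. Logarithms are natural, and all constants in the $O$-notation are absolute.

The game was introduced in 2003 by Fabrikant, Luthra, Maneva, Papadimitriou and Shenker \cite{FLMPS}. They found that the price of anarchy is $1$ for $\alpha<1$ and tends to $\frac4{2+\alpha}$ for $1\leq\alpha<2$. In 2006, Albers et al.\ \cite{AEEMR} bounded it by a constant for $\alpha=O(\sqrt n)$. Demaine, Hajiaghayi, Mahini and Zadimoghaddam \cite{DHMZ} then lowered the constant to $4$ for $\alpha<(n/2)^{1/3}$.

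For an integer $\alpha\geq2$, a clique with $\alpha-1$ leaves attached to each vertex is an equilibrium \cite{AEEMR,GHLL}. Graham, Hamilton, Levavi and Loh discovered that integer and non-integer prices behave quite differently.

\begin{thm}[Graham, Hamilton, Levavi and Loh \cite{GHLL}]\label{old}
If $\alpha>2$ is not an integer and $n>\alpha^3$, then
\[
\PoA(n,\alpha)\leq1+\frac{150\alpha^6}{(\alpha-\lfloor\alpha\rfloor)^2}\sqrt{\frac{\log n}{n}}.
\]
If $\alpha\geq2$ is a fixed integer, then $\PoA(n,\alpha)\geq\frac32-\frac3{4\alpha}-o(1)$.
\end{thm}

The arXiv version of \cite{GHLL} prints the lower bound with an extra term $1/\alpha^2$. That term comes from a slip in expanding $(1-1/\alpha)(3-1/\alpha)$; the cost of the same graph is computed exactly in Section 2.

Two problems remain after Theorem \ref{old}. The first is to find the limit of the price of anarchy at integers $\alpha\geq2$, the only fixed prices where it is unknown. As far as we know, the best upper bound there is still $4$. The second, posed at the end of \cite{GHLL}, is to prove a uniform rate of convergence for all non-integer $\alpha$. We settle both. The graph $G_{n,\alpha}$ below is a clique with leaves, defined in Section 2.

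\begin{thm}\label{int}
There are absolute constants $C_1,C_2$ such that the following hold for every integer $\alpha\geq2$.
\begin{itemize}
\item[(a)] If $n\geq C_1\alpha^2\log n$, then $\PoA(n,\alpha)=\frac32-\frac3{4\alpha}+O(\alpha^2/n)$, and the maximum number of edges of an equilibrium is $\frac{n^2}{4\alpha-2}+O(n^{3/2}\sqrt{\log n})$.
\item[(b)] If $n\geq C_2\alpha^6$, then $G_{n,\alpha}$ is an equilibrium of maximum social cost, and for $\alpha\geq3$ it is the only such graph up to isomorphism. In particular, if also $\alpha$ divides $n$, then
\[
\PoA(n,\alpha)=\frac{(6\alpha-3)n^2-(7\alpha-4)n}{2\alpha(n-1)(2n+\alpha-2)}.
\]
\end{itemize}
\end{thm}

The uniform rate asked for in \cite{GHLL} exists on $(2,3)$. It fails just above every larger integer, in a window whose width has order $1/n$.

\begin{thm}\label{nonint}
\leavevmode
\begin{itemize}
\item[(a)] For all $2<\alpha<3$, we have $\PoA(n,\alpha)=1+O(\sqrt{(\log n)/n})$.
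\item[(b)] Fix an integer $k\geq2$, and let $n\to\infty$ through multiples of $k(k+2)$. If $k+1\leq\alpha\leq k+1+k^3/n$, then $\PoA(n,\alpha)\geq1+\frac{k}{2(k+2)^2}-o(1)$.
\item[(c)] For every non-integer $\alpha$ with $2<\alpha\leq n$,
\[
\PoA(n,\alpha)=1+O\left(\sqrt{\frac{\alpha^3}{(\alpha-\lfloor\alpha\rfloor)n}}+\alpha\sqrt{\frac{\log n}{n}}\right).
\]
\end{itemize}
\end{thm}

The counting scheme comes from the bound $\frac{n^2}{2k}+o(n^2)$ of Wang, Zhang and Zhu \cite{WZZ} on the size of diameter-$k$-critical graphs, which builds on F\"uredi \cite{Fu} and on Loh and Ma \cite{LM}. They discard a few edges, find $k-1$ distinct critical pairs for each remaining edge, and bound the total number of critical pairs. In an equilibrium we find, up to a small error, $\alpha-1$ critical pairs per edge. They use the Ruzsa--Szemer\'edi theorem to keep the pairs distinct. We do not need it, since each of our pairs is ordered and starts at the buyer of the edge. Several changes of strategy are taken from \cite{GHLL}, and are credited where they occur.

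Section 2 gives two families of equilibria and proves Theorem \ref{nonint}(b). Section 3 counts critical pairs in an arbitrary equilibrium. Theorem \ref{int} is proved in Section 4, and the rest of Theorem \ref{nonint} in Section 5.

\section{Equilibria with large social cost}

From now on $\alpha\geq2$, and we write
\[
k=\lfloor\alpha\rfloor-1,\qquad \varepsilon=\alpha-\lfloor\alpha\rfloor,\qquad \beta=\alpha-1=k+\varepsilon.
\]
An equilibrium is connected, and none of its edges is bought twice. Let $x^+=\max\{x,0\}$. The social cost equals $2n(n-1)+X(G)$, where
\[
X(G)=(\alpha-2)e(G)+\sum_{(u,w)\in V^2}(d(u,w)-2)^+ .
\]
So the smallest social cost is that of a star, namely $(n-1)(2n+\alpha-2)$.

Let $N[v]$ be the closed neighborhood of $v$ in $G$. A set $S$ \emph{dominates} the vertices of $N[S]=\bigcup_{v\in S}N[v]$. We call a set of vertices \emph{sparse} if every closed neighborhood contains at most $k$ of them. Let $I_u$ be the set of vertices that buy an edge to $u$. Only strategies of $u$ disjoint from $I_u$ need to be considered. For such a strategy $S$, put
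\[
g_u(S)=\beta|S|+\bigl|V\setminus(\{u\}\cup N[S\cup I_u])\bigr| .
\]
The second term counts the vertices at distance at least $3$ from $u$ when $u$ plays $S$. Since exactly $|S|+|I_u|$ vertices are then at distance $1$, we have the following fact.

\begin{fac}\label{cost}
The cost of $u$ when it plays $S$ is at least $2(n-1)-|I_u|+g_u(S)$. Equality holds if all vertices are then within distance $3$ of $u$.
\end{fac}

In particular, a graph of diameter at most $3$ is an equilibrium if $S_u$ minimizes $g_u$ for every $u$.

Our first family is a small extension of the example in \cite{AEEMR,GHLL}. Let $\alpha=k+1$ be an integer. For $q\geq1$ and $j\geq0$, define $H_{q,j}$ as follows. Take a clique $K_q$ with arbitrary buyers, and let each of its vertices buy edges to $k$ new leaves. Then add $j$ extra vertices, each buying edges to all of $K_q$. Write $n=q\alpha+r$ with $0\leq r<\alpha$. If $r=0$, let $G_{n,\alpha}=H_{q,0}$. Otherwise, obtain $G_{n,\alpha}$ from $H_{q,1}$ by letting the extra vertex buy edges to $r-1$ new leaves.

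\begin{prop}\label{clique}
For every integer $\alpha\geq2$, the graphs $H_{q,j}$ and $G_{n,\alpha}$ are equilibria.
\end{prop}

\begin{proof}
Both graphs have diameter at most $3$, and the added leaves form a sparse set. Suppose $u$ buys $\ell$ leaves, and let $A_u$ be the set of added leaves outside $N[u]\cup N[I_u]$. A strategy $S$ of finite cost contains the $\ell$ leaves of $u$, and these dominate nothing in $A_u$. Any other member of $S$ adds $k$ to $\beta|S|$ and dominates at most $k$ vertices of $A_u$. Hence $g_u(S)\geq k\ell+|A_u|=g_u(S_u)$.
\end{proof}

Counting edges and pairs at distance $3$ gives
\begin{align}
X(H_{q,j})&=(k-1)\left(\tbinom q2+kq+jq\right)+k^2q(q-1),\label{XH}\\
X(G_{n,\alpha})&=X(H_{q,r})+(r-1)^+(\alpha q+k-1).\label{XG}
\end{align}
It follows that
\begin{equation}\label{lower}
X(G_{n,\alpha})\geq\frac{\alpha(2\alpha-3)}2\,q(q-1)\geq\Bigl(1-\frac3{2\alpha}\Bigr)n^2-3\alpha n .
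\end{equation}
When $r=0$, the social cost is exactly $(3-\frac3{2\alpha})n^2-(\frac72-\frac2\alpha)n$.

The second family survives a small increase of the price. Fix $k\geq2$ and a large integer $m$. The graph $J_{k,m}$ has $n=k(k+2)m$ vertices, divided into $m$ \emph{blocks}. Block $h$ consists of vertices $p^h_i$, $y^h_i$ and $x^h_{ij}$ with $i,j\in\mathbb Z_k$. For every ordered pair of distinct blocks $h,h'$, choose a Latin square $L_{hh'}\colon\mathbb Z_k^2\to\mathbb Z_k$. The edges are as follows.
\begin{itemize}
\item Each $y^h_l$ buys edges to all $k$ vertices $p^h_i$.
\item Each $x^h_{ij}$ buys an edge to $p^h_i$, and an edge to $y^{h'}_{L_{hh'}(i,j)}$ for every $h'\neq h$.
\item Each \emph{column} $\{x^h_{ij}:i\in\mathbb Z_k\}$ is a clique, with arbitrary buyers.
\end{itemize}

\begin{prop}\label{latin}
If $m$ is large in terms of $k$, then the Latin squares can be chosen so that $J_{k,m}$ is an equilibrium for every $\alpha=k+1+\varepsilon$ with $0\leq\varepsilon\leq(k-1)/m$.
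\end{prop}

\begin{proof}
We first choose the squares. Let $L_{hh'}(i,j)=\pi(i)+\rho(j)$, with independent uniformly random permutations $\pi,\rho$ of $\mathbb Z_k$ for each $(h,h')$. Two $x$-vertices of different blocks have a common neighbor in a given third block with probability $1/k$. If $i\neq i'$ and $j\neq j'$, then $x^h_{ij}$ and $x^h_{i'j'}$ have a common neighbor in a given other block with probability $1/(k-1)$. Two $y$-vertices of different blocks have a common neighbor in a given third block with probability at least $1/k^2$. For a fixed pair, these events are independent over the blocks. As $n^2(1-k^{-2})^{m-2}<1$, we can fix the squares so that every such pair has a common neighbor.

Every $x$-vertex and every $y$-vertex is now within distance $2$ of all vertices. Indeed, $x^h_{ij}$ reaches $x^h_{ij'}$ and $y^h_l$ through $p^h_i$. Through its column it reaches the other $p$-vertices of its block and, by the Latin property, the $y$-vertices of all other blocks. It reaches the remaining $p$-vertices through its $y$-neighbors. The vertex $y^h_l$ reaches $y^h_{l'}$ through $p^h_0$, and it reaches $p^{h'}_i$ through the vertex $x^{h'}_{ij}$ with $L_{h'h}(i,j)=l$. So the only pairs at distance more than $2$ are $p$-vertices of different blocks, and these are at distance $3$. It remains to show that $S_u$ minimizes $g_u$ for every $u$.

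Suppose $u$ is a $p$-vertex. Then $S_u=\emptyset$, and the vertices not dominated by $I_u$ are $k(m-1)$ of the $p$-vertices. The $p$-vertices form a sparse set, so $g_u(S)\geq\beta|S|+k(m-1)-k|S|\geq g_u(\emptyset)$.

Suppose $u=y^h_l$. Then $I_u$ dominates none of the $k(k+1)$ vertices $p^h_i$ and $x^h_{ij}$, and any single vertex dominates at most $k+1$ of them. Since $\beta\leq k+1$,
\[
g_u(S)\geq\beta|S|+(k+1)(k-|S|)^+\geq\beta k=g_u(S_u).
\]

Finally, suppose $u$ is an $x$-vertex. Then $I_u$ lies in the column of $u$, and $g_u(S_u)=\beta(m+k-1-|I_u|)$. Given $S$, let $Z$ be the set of $x$-vertices in $S\cup I_u$. Put $t=|Z|$, and let $t_h$ be the number of members of $Z$ in block $h$. Let $W_h$ consist of the $p$-vertices and $y$-vertices of block $h$, and put
\[
c_h=\beta|S\cap W_h|+|W_h\setminus N[S\cup I_u]|.
\]
Since $g_u(S)\geq\beta(t-|I_u|)+\sum_hc_h$, it suffices to prove
\begin{equation}\label{goal}
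\beta(t-k+1)+\sum_hc_h\geq\beta m .
\end{equation}
Each $W_h$ induces $K_{k,k}$, there are no edges between different sets $W_h$, and every $x$-vertex has exactly one neighbor in each $W_h$. Hence $c_h\geq\min\{\beta,2k-t\}$. Counting only $p$-vertices also gives $c_h\geq k-t_h$. Note that $\beta m\leq km+k-1$. There are four cases.

If $t\geq k+1$, the left side of \eqref{goal} is at least $k(t-k+1)+km-t\geq km+k-1$.

If $t=k$, then every $c_h\geq k$, and the left side is at least $k+km$.

If $t=k-1$, then every $c_h\geq\beta$, which gives \eqref{goal}.

If $t\leq k-2$, then $Z$ leaves at least $k+2$ vertices of $W_h$ undominated, with at least two on each side. One vertex of $W_h$ cannot dominate them all, so $c_h\geq\min\{k+2,\beta+1,2\beta\}=\beta+1$. The left side is at least $\beta m+m-\beta(k-1)$, which suffices once $m\geq k^2$.
\end{proof}

The graph $J_{k,m}$ has at least $k^2m(m-1)$ edges and exactly $k^2m(m-1)$ ordered pairs at distance $3$. Thus
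\[
X(J_{k,m})\geq k^3m(m-1)=\Bigl(\frac{k}{(k+2)^2}-o(1)\Bigr)n^2 .
\]
Since $k^3/n\leq(k-1)/m$ for $k\geq2$, this proves Theorem \ref{nonint}(b).

\section{Four lemmas for equilibria}

In this section $G$ is any equilibrium, and $\alpha\geq2$ need not be an integer. Let $F(u)$ be the set of vertices at distance at least $3$ from $u$. Part (b) of the first lemma is essentially Lemmas 2.1 and 2.2 of \cite{GHLL}, and part (a) is a variant of the same argument.

\begin{lem}\label{far}
For every vertex $u$:
\begin{itemize}
\item[(a)] $F(u)$ is sparse;
\item[(b)] at least $n/(k+1)$ vertices are within distance $2$ of $u$;
\item[(c)] $\sum_w(d(u,w)-3)^+\leq\alpha^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma(v)$ be the decrease of $\sum_wd(u,w)$ caused by adding the edge $uv$, with $\gamma(v)=0$ for $v\in N[u]$. It is an integer and is at most $\alpha$, so $\gamma(v)\leq k+1$.

If $v\in N[u]$, then $N[v]\cap F(u)=\emptyset$. Otherwise $\gamma(v)\geq1+|N[v]\cap F(u)|$. This proves (a).

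Assign each $w\in F(u)$ to the vertex at distance $2$ from $u$ on some shortest $(u,w)$-path. If $v$ receives $j$ vertices, then $\gamma(v)\geq j+1$. So $|F(u)|\leq k(n-|F(u)|)$, which is (b).

For each $v$, we have $\gamma(v)\geq\sum_{w:\,d(v,w)\leq2}(d(u,w)-3)^+$. Summing over $v$ and applying (b) to each $w$ gives $(k+1)n\geq\frac n{k+1}\sum_w(d(u,w)-3)^+$. This proves (c).
\end{proof}

Let $\delta$ be the minimum degree of $G$. The next lemma uses the idea, from \cite{GHLL}, of buying a small dominating set.

\begin{lem}\label{mindeg}
$\delta^2\leq2n(1+\log n)$.
\end{lem}

\begin{proof}
Some vertex $u$ buys at least $\delta/2$ edges. A graph with at most $n$ vertices and minimum degree at least $\delta-1$ has a dominating set of size at most $n(1+\log\delta)/\delta$; see \cite[Theorem 1.2.2]{AS}. Let $D$ be such a set for $G-u$. By Fact \ref{cost}, $\beta\delta/2\leq g_u(S_u)\leq g_u(D\setminus I_u)\leq\beta|D|$.
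\end{proof}

Fix a vertex $z$ of degree $\delta$, and put
\[
A=F(z),\qquad B=V\setminus A,\qquad a=|A|,\qquad b=|B|,\qquad R=\alpha\delta+\alpha^2 .
\]
By Lemma \ref{far}, $A$ is sparse, $b\geq n/(k+1)$, and all but at most $\alpha^2$ vertices of $A$ have a neighbor in $B$. Sparseness gives
\begin{equation}\label{degA}
\delta a\leq\sum_{w\in A}\deg(w)\leq kn .
\end{equation}
The ball of radius $2$ about $v$ is the union of the closed neighborhoods of the neighbors of $v$. This yields the following fact.

\begin{fac}\label{ball}
A sparse set has at most $k\deg(v)$ vertices within distance $2$ of $v$.
\end{fac}

Taking $v=z$ shows that $|F(u)\cap B|\leq k\delta$ for every $u$. So at most $2k\delta n$ ordered pairs at distance at least $3$ lie outside $A\times A$. Together with Lemma \ref{far}(c), this gives
\begin{equation}\label{Xbound}
X(G)\leq(\alpha-2)e(G)+a^2+2Rn .
\end{equation}
It also shows that at least $a(b-k\delta)$ pairs in $B\times A$ are at distance at most $2$. Applying Fact \ref{ball} to $A$ and each $v\in B$, we get
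\begin{equation}\label{elower}
ab-k\delta n\leq2k\,e(G).
\end{equation}

Let $T$ be a breadth-first search tree rooted at $z$. Obtain $G_0$ from $G$ by discarding the edges of $T$ and all edges that meet $A$. By \eqref{degA},
\begin{equation}\label{G0}
e(G)\leq e(G_0)+\alpha n .
\end{equation}
For $u\in B$, let $E_u$ be the set of edges of $G_0$ bought by $u$, and let $s_u=|E_u|$. Then $e(G_0)=\sum_{u\in B}s_u$. We call a pair $(u,w)\in B\times A$ \emph{critical} if $u$ and $w$ are within distance $2$ in $G$ but not in $G-E_u$. In that case $d(u,w)=2$, and every $(u,w)$-path of length $2$ starts with an edge of $E_u$. Let $\mu_u$ be the number of critical pairs with first vertex $u$.

The next lemma is the counterpart of the count of $k-1$ critical pairs per edge in \cite{WZZ}. The change of strategy in its proof is adapted from Lemma 2.4 of \cite{GHLL}.

\begin{lem}\label{peredge}
For every $u\in B$, we have $(\alpha-1)s_u-R\leq\mu_u\leq ks_u$.
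\end{lem}

\begin{proof}
The upper bound holds because the other end of an edge of $E_u$ has at most $k$ neighbors in $A$.

For the lower bound, let $u$ give up $E_u$ and then buy all missing edges to the neighbors of $z$. It saves at least $\alpha(s_u-\delta)$ on edges. As $T$ is intact, $u$ is now within distance $2$ of $z$, and within distance $d(z,w)$ of every $w\neq z$.

All of $B$ is therefore within distance $2$ of $u$, so the distances to $B$ grow by at most $s_u$ in total. Let $w\in A$. If $(u,w)$ is critical, the distance to $w$ grows by at most $1+(d(z,w)-3)$. If $d(u,w)\geq3$, it grows by at most $d(z,w)-3$. Otherwise it does not grow. Since $G$ is an equilibrium, Lemma \ref{far}(c) gives $\alpha(s_u-\delta)\leq s_u+\mu_u+\alpha^2$.
\end{proof}

We now bound the total number of critical pairs. This step takes the place of the inequality of F\"uredi used in \cite{WZZ}.

\begin{lem}\label{total}
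There are at most $ab-\frac{a^2}{2k}+2\alpha^2n$ critical pairs.
\end{lem}

\begin{proof}
Consider the unordered pairs $\{w,w'\}$ of distinct vertices of $A$ that both have a neighbor in $B$. There are at least $\binom a2-\alpha^2a\geq\frac{a^2}2-2\alpha^2n$ of them. We assign each of them to a non-critical pair in $B\times A$.

Take a neighbor $u\in B$ of $w$. If $(u,w')$ is not critical, assign $\{w,w'\}$ to $(u,w')$. Otherwise there is a path $uvw'$ with $uv\in E_u$, and so $v\in B$. The path $vuw$ avoids $E_v$, because $uv$ is bought by $u$ and $uw$ meets $A$. Hence $(v,w)$ is not critical, and we assign $\{w,w'\}$ to $(v,w)$.

Every pair assigned to $(x,y)$ consists of $y$ and a neighbor of $x$ in $A$. So $(x,y)$ receives at most $k$ pairs, and the lemma follows.
\end{proof}

Combining \eqref{G0} with Lemmas \ref{peredge} and \ref{total}, we obtain
\begin{equation}\label{eupper}
(\alpha-1)e(G)\leq a(n-a)-\frac{a^2}{2k}+4Rn .
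\end{equation}

\section{Proof of Theorem \ref{int}}

In this section $\alpha=k+1$ is an integer and $n\geq C_1\alpha^2\log n$. By Lemma \ref{mindeg}, every equilibrium has $R=O(\alpha\sqrt{n\log n})$.

We begin with the number of edges. The maximum of $a(n-a)-\frac{a^2}{2k}$ over real $a$ is $\frac{kn^2}{4k+2}$. So \eqref{eupper} gives $e(G)\leq\frac{n^2}{4\alpha-2}+O(n^{3/2}\sqrt{\log n})$. For $q=\lfloor\frac n{2\alpha-1}\rfloor$, the equilibrium $H_{q,n-\alpha q}$ has at least $nq-(\alpha-\frac12)q^2\geq\frac{n^2}{4\alpha-2}-\alpha$ edges.

Now let $G$ be an equilibrium of maximum social cost. By \eqref{Xbound} and \eqref{eupper}, we have $X(G)\leq f(a)+6Rn$, where
\[
f(x)=x^2+\frac{k-1}k\Bigl(x(n-x)-\frac{x^2}{2k}\Bigr)=\frac{k-1}k\,nx+\frac{k+1}{2k^2}\,x^2 .
\]
Put $a^*=kn/\alpha$. Then $a\leq a^*$ and $f(a^*)=(1-\frac3{2\alpha})n^2$. Since $f$ is convex and $f(0)=0$,
\[
f(a^*)-f(a)\geq(a^*-a)\frac{f(a^*)}{a^*}\geq\frac{(a^*-a)n}2 .
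\]
Proposition \ref{clique} and \eqref{lower} now give
\begin{equation}\label{sandwich}
f(a^*)-3\alpha n\leq X(G)\leq f(a^*)-\frac{(a^*-a)n}2+6Rn .
\end{equation}
Hence $a^*-a\leq18R$. As $a^*\geq n/2$ and $C_1$ is large, we get $a\geq n/3$. Then $\delta\leq3k$ by \eqref{degA}, and so $R\leq4\alpha^2$. Thus \eqref{sandwich} gives $X(G)=(1-\frac3{2\alpha})n^2+O(\alpha^2n)$, which proves (a).

For (b), assume $n\geq C_2\alpha^6$ with $C_2$ sufficiently large. This implies the hypothesis of (a), so $a\geq n/3$ and
\[
\sigma:=kb-a=\alpha(a^*-a)\leq72\alpha^3 .
\]
Let $\theta=n/(4\alpha^2)\geq C_2\alpha^4/4$. Let $L$ be the set of vertices of degree at most $\theta$, and let $U=V\setminus L$. Three lemmas describe this partition.

\begin{lem}\label{low}
The set $L$ contains $A$ and is sparse. Every vertex of $L$ has a neighbor in $U$.
\end{lem}

\begin{proof}
There are at most $kb=a+\sigma$ edges between $A$ and $B$, and they meet all but at most $\alpha^2$ vertices of $A$. So a vertex of $A$ has at most $\sigma+\alpha^2+1$ neighbors in $B$. It has at most $k-1$ neighbors in $A$, and hence lies in $L$.

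Take any $k+1$ vertices of $L$. By Fact \ref{ball}, at most $(k+1)k\theta<a$ vertices of $A$ are within distance $2$ of one of them. So all $k+1$ vertices lie in $F(w)$ for some $w\in A$. By Lemma \ref{far}(a), no closed neighborhood contains them all. Thus $L$ is sparse.

If $w\in L$ has no neighbor in $U$, then $\deg(w)\leq k-1$. At most $1+(k-1)\theta<n/\alpha$ vertices are then within distance $2$ of $w$, contrary to Lemma \ref{far}(b).
\end{proof}

For each $w\in L$, choose a neighbor in $U$ as its \emph{parent}, and call $w$ a \emph{child} of it. A vertex of $U$ has at most $k$ children, and we call it \emph{full} if it has exactly $k$. A full vertex has no other neighbor in $L$. Since $A\subseteq L$,
\begin{equation}\label{slack}
0\leq k|U|-|L|\leq\sigma .
\end{equation}
So at most $\sigma$ vertices of $U$ are not full, and every $w\in L$ has degree at most $1+\sigma+(k-1)=\sigma+k$.

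\begin{lem}\label{nobuy}
Every $w\in L$ is within distance $2$ of all of $U$, and buys no edge.
\end{lem}

\begin{proof}
Let $D$ be the set of full vertices whose children all lie in $F(w)$. Then $D\cap N[w]=\emptyset$. Fact \ref{ball} applied to $L$ gives $|U\setminus D|\leq\sigma+k(\sigma+k)<\theta-k$. Every vertex of $U$ has more than $\theta-k$ neighbors in $U$, so it has a neighbor in $D$. If a vertex of $U$ belonged to $F(w)$, this neighbor would be adjacent to $k+1$ vertices of $F(w)$, contrary to Lemma \ref{far}(a). This proves the first assertion.

Suppose $v\in S_w$, and let $w$ play $S=(S_w\setminus\{v\})\cup D$. Since $D$ dominates $U$, all vertices are then within distance $3$ of $w$. The $k|D|$ children of $D$ become dominated. A vertex other than $w$ that ceases to be dominated lies in $(N[v]\cap L)\setminus\{w\}$, a set of size at most $k-1$. Therefore
\[
g_w(S)-g_w(S_w)\leq k(|D|-1)-k|D|+(k-1)<0 .
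\]
By Fact \ref{cost}, this contradicts the assumption that $G$ is an equilibrium.
\end{proof}

\begin{lem}\label{common}
Any two vertices of $U$ have at least two common neighbors in $U$.
\end{lem}

\begin{proof}
Let $v\in U$. By Lemma \ref{nobuy}, Fact \ref{ball} and \eqref{slack}, we have $\deg(v)\geq|L|/k\geq|U|-\sigma$. So $v$ is adjacent to all but at most $\sigma+k$ vertices of $U$. By \eqref{slack} again, $|U|\geq n/\alpha\geq2(\sigma+k)+2$.
\end{proof}

By Lemmas \ref{low}--\ref{common}, the diameter of $G$ is at most $3$, and all pairs at distance $3$ lie in $L$. If $\alpha=2$, then $|L|\leq\lfloor n/2\rfloor$. So $X(G)\leq|L|(|L|-1)\leq X(G_{n,2})$, as required.

Let $\alpha\geq3$. By Lemma \ref{nobuy}, $L$ is independent and all edges meeting $L$ are bought by vertices of $U$. Suppose $w\in L$ has two neighbors $v,v'$, and let $v$ give up $vw$. Its distances to $U$ are unchanged by Lemma \ref{common}. Its distances to $L\setminus\{w\}$ are unchanged, since they are at most $2$ and $L$ is independent. It reaches $w$ through $v'$ in at most three steps. So $v$ saves $\alpha$ and loses at most $2$, a contradiction. Hence every vertex of $L$ is a leaf. By Lemma \ref{nobuy}, a vertex with a child is then adjacent to all other vertices of $U$.

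Next, suppose $u\in U$ buys an edge to $v\in U$. By the last observation and Lemma \ref{common}, giving up $uv$ increases only the distances from $u$ to $v$ and to the children of $v$, each by one. So $v$ is full. It follows that the non-full vertices of $U$ are pairwise nonadjacent.

If at most one vertex of $U$ is not full, then $G\cong G_{n,\alpha}$. Otherwise none of the non-full vertices has a child, and $G\cong H_{q',j}$ with $j=n-\alpha q'\geq2$. By \eqref{XH},
\[
X(H_{q',n-\alpha q'})=\frac\alpha2\,q'^2+\Bigl((k-1)\bigl(n+k-\tfrac12\bigr)-k^2\Bigr)q',
\]
which is strictly increasing in $q'$. Either $q'<\lfloor n/\alpha\rfloor$, or $q'=\lfloor n/\alpha\rfloor$ and $r=j\geq2$. In both cases \eqref{XG} gives $X(G)<X(G_{n,\alpha})$, contrary to the choice of $G$. The formula for $\PoA(n,\alpha)$ follows from the costs computed in Section 2. \qed

\section{Proof of Theorem \ref{nonint}}

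Part (b) was proved in Section 2. Let $G$ be an equilibrium with $\varepsilon>0$, and keep the notation of Section 3. By \eqref{Xbound} and \eqref{eupper}, $X(G)\leq an+6Rn$. So the social cost of $G$ divided by the optimum is at most
\begin{equation}\label{ratio}
1+\frac{a+6R}n .
\end{equation}
Lemma \ref{mindeg} gives $R=O(\alpha\sqrt{n\log n}+\alpha^2)$, and it remains to bound $a$.

We first prove (c). The two sides of Lemma \ref{peredge} give $\varepsilon s_u\leq R$ for every $u\in B$. Hence $e(G)\leq bR/\varepsilon+\alpha n$ by \eqref{G0}. Substituting this in \eqref{elower} and dividing by $b\geq n/\alpha$, we get
\[
a\leq k\alpha\delta+\frac{2kR}\varepsilon+2k\alpha^2\leq\frac{4\alpha R}\varepsilon .
\]
By \eqref{degA}, $aR\leq2\alpha^2n$. Therefore $a^2\leq8\alpha^3n/\varepsilon$. Since $\alpha^2/n\leq\sqrt{\alpha^3/n}$ for $\alpha\leq n$, part (c) follows from \eqref{ratio}.

For (a), let $2<\alpha<3$, so that $k=1$. Here each vertex has few critical pairs, however small $\varepsilon$ is.

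\begin{lem}\label{two}
If $2<\alpha<3$, then $\mu_u^2\leq n(1+\log n)$ for every $u\in B$.
\end{lem}

\begin{proof}
For $k=1$, a set is sparse exactly when its vertices are pairwise at distance at least $3$. So $A'=A\cup\{z\}$ is sparse. No edge meeting $A'$ belongs to $G_0$. In particular $\mu_z=0$, and we may assume $u\neq z$. Every $w\notin A'$ is within distance $2$ of every $y\in A$. Otherwise the sparse set $F(y)$ would contain both $w$ and $z$, although $1\leq d(w,z)\leq2$.

Let $M=\{y\in A:(u,y)\text{ is critical}\}$, so that $|M|=\mu_u\leq s_u$. Suppose that a proper subset $M'$ of $M$ satisfies $\sum_{y\in M'}1/\deg(y)\geq\log n$. Choose a neighbor of each $y\in M'$, uniformly and independently at random, and let $D$ be the set of chosen vertices. By criticality, $D$ avoids $I_u\cup\{u\}$. For $w\notin A'$ and $y\in M'$, the set $N[w]$ contains a neighbor of $y$. So $w\notin N[D]$ with probability at most
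\[
\prod_{y\in M'}\Bigl(1-\frac1{\deg(y)}\Bigr)\leq\frac1n .
\]
As $|V\setminus A'|<n$, we can fix $D$ so that it dominates $V\setminus A'$.

Let $u$ give up $E_u$ and buy edges to $D$, and call the new strategy $S$. All of $V\setminus A'$ is now within distance $2$ of $u$. Each vertex of $A'$ keeps an edge to $V\setminus A'$, so it is within distance $3$. The other ends of the edges of $E_u$ dominate at most $s_u$ vertices of $A'$. These include the vertices of $M'$, which $D$ dominates. So at most $s_u-|M'|$ vertices cease to be dominated, and
\[
g_u(S)-g_u(S_u)\leq(1+\varepsilon)(|M'|-s_u)+(s_u-|M'|)=-\varepsilon(s_u-|M'|)<0 .
\]
By Fact \ref{cost}, this is impossible in an equilibrium.

No such $M'$ exists, so $\sum_{y\in M}1/\deg(y)\leq1+\log n$. Also $\sum_{y\in M}\deg(y)\leq n$ by \eqref{degA}. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

By Lemmas \ref{peredge} and \ref{two}, $s_u\leq\mu_u+R=O(\sqrt{n\log n})$ for every $u\in B$. Hence $e(G)=O(n^{3/2}\sqrt{\log n})$. Since $b\geq n/2$, inequality \eqref{elower} gives $a=O(\sqrt{n\log n})$. Part (a) now follows from \eqref{ratio}. \qed

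\vskip 5mm
\noindent{\bf Remarks.}
Together with \cite{FLMPS,GHLL}, Theorem \ref{int} determines $\lim_{n\to\infty}\PoA(n,\alpha)$ for every fixed $\alpha>0$. We have not tried to optimize the condition $n\geq C_2\alpha^6$, and do not know the smallest $n$ from which $G_{n,\alpha}$ is the worst equilibrium. Theorem \ref{nonint} gives the order of the width of the window above an integer $k+1\geq3$, but not the price of anarchy inside it. The behavior of $\PoA(n,k+1+c/n)$ for fixed $c>0$ is left open.

\begin{thebibliography}{9}

\bibitem{AEEMR} S. Albers, S. Eilts, E. Even-Dar, Y. Mansour and L. Roditty, On Nash equilibria for a network creation game, in: Proc. SODA 2006, 89--98.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{DHMZ} E. D. Demaine, M. Hajiaghayi, H. Mahini and M. Zadimoghaddam, The price of anarchy in network creation games, ACM Trans. Algorithms 8(2) (2012), Article 13.

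\bibitem{FLMPS} A. Fabrikant, A. Luthra, E. Maneva, C. H. Papadimitriou and S. Shenker, On a network creation game, in: Proc. PODC 2003, 347--351.

\bibitem{Fu} Z. F\"uredi, The maximum number of edges in a minimal graph of diameter 2, J. Graph Theory 16 (1992), 81--98.

\bibitem{GHLL} R. Graham, L. Hamilton, A. Levavi and P.-S. Loh, Anarchy is free in network creation, ACM Trans. Algorithms 12(2) (2016), Article 15. Statements and numbering refer to arXiv:1307.3113.

\bibitem{LM} P.-S. Loh and J. Ma, Diameter critical graphs, J. Combin. Theory Ser. B 117 (2016), 34--58.

\bibitem{WZZ} X. Wang, Y. Zhang and X. Zhu, Improved bound on the number of edges of diameter-$k$-critical graphs, arXiv preprint, September 2024.

\end{thebibliography}

\end{document}
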